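\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Connected (graded) Hopf algebras via the commutator filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra of finite Gel'fand-Kirillov dimension $n$
over a field of characteristic zero, and suppose that its underlying
algebra is connected graded. Brown, Gilmartin and Zhang proved that
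$H$ is a noetherian Calabi-Yau domain of global dimension $n$, that it
is Auslander regular, Artin-Schelter regular and Cohen-Macaulay, and
that its antipode is an involution. We give a short proof. If each
commutator is declared to lower degrees by one, then $H$ becomes a
positively filtered algebra whose associated graded algebra is a
commutative polynomial ring. Beyond standard facts about filtered
algebras of this kind, the argument is self-contained. We also give a
short treatment of their five-dimensional example which is not an
enveloping algebra.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows $k$ is any field of characteristic $0$, and $\otimes$
means $\otimes_k$.

\subsection{The structure theorem}
An algebra $A=\bigoplus_{d\geq 0}A(d)$ is \emph{connected graded} when
$A(0)=k$. Our subject is the following theorem of Brown, Gilmartin and
Zhang \cite[Theorem 0.2]{BGZ}. The coproduct is not required to respect
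the grading, and the spaces $H(d)$ are not assumed to be finite
dimensional.

\begin{theorem}\label{thm0.1}
Suppose that the algebra underlying a Hopf algebra $H$ is connected
graded, and that $\GKdim H=n<\infty$.
\begin{enumerate}
\item[(1)] $H$ is a noetherian domain of global dimension $n$. It is
Auslander regular, Cohen-Macaulay and Artin-Schelter regular.
\item[(2)] The antipode satisfies $S^2=\Id_H$.
\item[(3)] $H$ is Calabi-Yau of dimension $n$, and its Hochschild
homology and cohomology satisfy Poincar\'e duality.
\end{enumerate}
\end{theorem}

The proof is completed in $\S$\ref{sec2.4}.

\subsection{Earlier work}
The proof in \cite{BGZ} filters $H$ by the powers of its augmentation
ideal. The associated graded algebra is an enveloping algebra
$U(\fg)$, by \cite[Proposition 3.4]{GZ}, which rests on the
Cartier-Kostant theorem. A theory of strict graded filtrations is then
developed, so that the homological properties of $U(\fg)$ can be lifted
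to $H$ through a Rees algebra, using theorems of Levasseur \cite{Le}.
The results of Brown and Zhang \cite{BZ} on rigid dualising complexes
give $S^4=\Id_H$. Finally $S^2=\Id_H$ is reached by comparing the
Nakayama automorphisms of $H$, of $U(\fg)$ and of the Rees algebra.

The formula for $S^4$ in \cite{BZ} was reproved without dualising
complexes by L\"u, Oh, Wang and Yu \cite{LOWY}, and has recently been
refined by Wu and Zhu \cite{WZ}. Both proofs take the Artin-Schelter
condition as a hypothesis. When the coproduct is also graded, Zhou,
Shen and Lu \cite{ZSL} showed by means of Lyndon words that $H$ is an
iterated Hopf Ore extension. They pose the corresponding statement in
the generality of Theorem \ref{thm0.1} as a question.

\subsection{Degeneration to a polynomial ring}
We use a different filtration, namely the smallest descending one whose
associated graded algebra is commutative. It is the commutator
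filtration studied by Kapranov \cite{Ka}. Minimality forces the
coproduct and the antipode to respect it, and this leads quickly to the
next result, which is contained in Theorem \ref{thm2.2}.

\begin{theorem}\label{thm0.2}
Let $H$ be as in Theorem {\rm\ref{thm0.1}}. There is an exhaustive
algebra filtration $k=F_0\subseteq F_1\subseteq\cdots$ of $H$ such that
$\gr_FH$ is a commutative polynomial ring on $n$ homogeneous generators
of positive degree.
\end{theorem}

Part (1) of Theorem \ref{thm0.1} now follows from the classical theory
of such filtrations. This is the route Zhuang \cite{Zh} took for Hopf
algebras with connected \emph{coalgebra}, where the coradical filtration
is available. The same degeneration takes us from $S^4=\Id_H$ to
$S^2=\Id_H$, because the antipode of a commutative Hopf algebra is an
involution. Thus the proof uses no Lie algebra, no Cartier-Kostant or
Poincar\'e-Birkhoff-Witt theorem, no Rees algebra and no dualising
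complex. Nor is the bijectivity of $S$ needed in advance.

Three ingredients besides Kapranov's filtration are borrowed, and all
three are proved here.
\begin{enumerate}
\item[(i)] The use of invariant derivations in Theorem \ref{thm2.2}(2)
is the usual method for Cartier's smoothness theorem; see
\cite[$\S$11.4]{Wat}.
\item[(ii)] Playing the grading off against a descending filtration, as
in Theorem \ref{thm2.2}(3), is a direct form of the regrading of the
Rees algebra in \cite[Proposition 1.4]{BGZ}.
\item[(iii)] We obtain $S^4=\Id_H$ by computing one bimodule in two
ways. This idea is from \cite{BZ}. The maps in $\S$\ref{sec2.3} and the
comparison in $\S$\ref{sec2.4} are those of \cite[$\S$2]{LOWY},
specialised to a case in which no winding automorphisms intervene.
\end{enumerate}

\subsection{An example}
The other main result of \cite{BGZ}, Theorem 0.5(2),(3) of that paper,
shows that Theorem \ref{thm0.1} is not a statement about enveloping
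algebras in disguise.

\begin{theorem}\label{thm0.3}
There is a graded Hopf algebra $L$ with $L(0)=k$ and $\GKdim L=5$ whose
underlying algebra is not the enveloping algebra of any Lie algebra.
\end{theorem}

We keep the example of \cite{BGZ} and shorten its verification. The
Hopf structure is checked directly, without a six-dimensional cover.
An argument with one element replaces the classification of a family of
Lie algebras and the comparison of two $15$-dimensional algebras.

\subsection{}
Section 1 fixes terminology, states the quoted facts on filtered
algebras and introduces the commutator filtration. Theorems
\ref{thm0.2} and \ref{thm0.1} are proved in $\S$2. Theorem \ref{thm0.3}
is proved in $\S$3, which is independent of $\S$2.

\section{Preliminaries}

\subsection{Homological terminology}
Let $A$ be a noetherian algebra. Modules in this subsection are
finitely generated, and conditions on them are imposed on both sides.
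Put $j(M)=\inf\{i:\Ext^i_A(M,A)\neq0\}$. The algebra $A$ is
\emph{Auslander regular} if $\gldim A<\infty$ and $j(M')\geq i$ for all
$M$, all $i$ and all submodules $M'\subseteq\Ext^i_A(M,A)$. It is
\emph{Cohen-Macaulay} if $j(M)+\GKdim M=\GKdim A$ whenever $M\neq0$. If
$A$ is connected graded, of finite GK-dimension and of global dimension
$n$, it is \emph{Artin-Schelter regular} when
$\dim_k\Ext^i_A(k,A)=\delta_{in}$.

Write $A^e=A\otimes A^{\rm op}$. Left and right multiplication in $A^e$
give the \emph{outer} and \emph{inner} bimodule structures
\[
a(x\otimes y)b=ax\otimes yb,\qquad a*(x\otimes y)*b=xb\otimes ay .
\]
The groups $\Ext^i_{A^e}(A,A^e)$ are formed with the outer structure,
and are bimodules through the inner one. We call $A$ \emph{Calabi-Yau
of dimension $n$} if it has a finite resolution by finitely generated
projective $A^e$-modules, and $\Ext^i_{A^e}(A,A^e)$ is zero for
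$i\neq n$ and is the bimodule $A$ for $i=n$. \emph{Poincar\'e duality}
means that $H^i(A,M)\cong H_{n-i}(A,M)$ for all $i$ and all bimodules
$M$, finitely generated or not.

\subsection{Notation}
The structure maps of a Hopf algebra are $\Delta$, $\epsilon$ and $S$,
and we write $\Delta(h)=h_1\otimes h_2$ with the summation understood.
For an algebra endomorphism $\sigma$ of $A$, let $A^\sigma$ and
${}^\sigma\!A$ be the space $A$ with the bimodule actions
$a\cdot x\cdot b=ax\sigma(b)$ and $a\cdot x\cdot b=\sigma(a)xb$
respectively.

\subsection{Filtered deformations of polynomial rings}
The following is the only substantial result that we quote. It is the
standard theory applied to Weyl algebras and enveloping algebras, and it
involves neither a coproduct nor a grading on $A$.

\begin{proposition}\label{pro1.1}
Let $k=F_0\subseteq F_1\subseteq\cdots$ be an exhaustive filtration of
an algebra $A$. Suppose that $B=\gr_FA$ is a commutative polynomial ring
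on $r<\infty$ homogeneous generators of positive degree.
\begin{enumerate}
\item[(1)] $A$ is a noetherian domain, $\GKdim A=r$ and
$\gldim A\leq r$.
\item[(2)] $A$ is Auslander regular and Cohen-Macaulay.
\item[(3)] If $M$ is a left or right $A$-module with a good filtration,
then $\Ext^i_A(M,A)$ has a good filtration whose associated graded
module is a subquotient of $\Ext^i_B(\gr M,B)$.
\end{enumerate}
\end{proposition}

For (1) see \cite[1.6.6, 1.6.9, 7.6.18]{MR} and
\cite[Proposition 6.6]{KL}. For (3), the Auslander condition and the
equality $j(M)=j(\gr M)$, see \cite[$\S\S$3--4]{Bj} or
\cite[$\S$III.2]{LvO}. The Cohen-Macaulay property is this equality
combined with $\GKdim M=\GKdim\gr M$ \cite[Proposition 6.6]{KL}.

\subsection{The commutator filtration}
By a \emph{commutator chain} on an algebra $A$ we mean a sequence of
subspaces $A=I^0\supseteq I^1\supseteq\cdots$ with
\[
I^iI^j\subseteq I^{i+j}\quad\text{and}\quad
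[I^i,I^j]\subseteq I^{i+j+1}\qquad(i,j\geq0).
\]
The superscripts are indices, not powers. The second condition says
that $\bigoplus_e I^e/I^{e+1}$ is commutative. The termwise intersection
of all commutator chains on $A$ is again one. We denote it by $\{N^e\}$,
and put $N^e=A$ for $e<0$.

\begin{lemma}\label{lem1.2}
Let $A$ be an algebra.
\begin{enumerate}
\item[(1)] If $f:A\to A'$ is a homomorphism or an anti-homomorphism and
$\{I^e\}$ is a commutator chain on $A'$, then $f(N^e)\subseteq I^e$.
\item[(2)] The spaces $\sum_{i+j=e}N^i\otimes N^j$, with $i,j\geq0$,
form a commutator chain on $A\otimes A$.
\item[(3)] If $A$ is connected graded, then each $N^e$ is a graded
subspace, and $N^e\subseteq\bigoplus_{d>e}A(d)$ for $e\geq1$. In
particular $\bigcap_eN^e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The spaces $f^{-1}(I^e)$ form a commutator chain on $A$.

(2) Use $[a\otimes b,a'\otimes b']=[a,a']\otimes bb'+a'a\otimes[b,b']$.

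(3) By (1), $N^e$ is stable under the automorphism which multiplies
each $A(d)$ by $t^d$, for every $t\in k^\times$. Since $k$ is infinite,
$N^e$ is graded. Since $A(0)$ is central, the spaces $I^0=A$ and
$I^e=\bigoplus_{d>e}A(d)$ for $e\geq1$ form a commutator chain. So
$N^e\subseteq I^e$.
\end{proof}

\section{Hopf algebras with a connected algebra grading}

\subsection{Normalising the grading}
We begin with the same reduction as \cite[Lemma 2.1]{BGZ}.

\begin{lemma}\label{lem2.1}
If a Hopf algebra $H$ is connected graded as an algebra, then the
grading can be chosen so that $\ker\epsilon=\bigoplus_{d\geq1}H(d)$.
\end{lemma}

\begin{proof}
Let $\chi:H\to k$ be the projection onto degree $0$. The map
$\tau(h)=\chi(h_1)h_2$ is an algebra automorphism, with inverse
$h\mapsto\chi(Sh_1)h_2$, and $\epsilon\tau=\chi$. Replace each $H(d)$ by
$\tau(H(d))$.
\end{proof}

From now on the grading is chosen in this way, and $\fm=\ker\epsilon$.

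\subsection{The associated commutative Hopf algebra}
Let $\{N^e\}$ be the smallest commutator chain on $H$, and set
\[
C=\bigoplus_{e\geq0}N^e/N^{e+1},\qquad
C(d,e)=\frac{H(d)\cap N^e}{H(d)\cap N^{e+1}} .
\]
By Lemma \ref{lem1.2}(3), $C=\bigoplus C(d,e)$ is a bigraded algebra
with $C(0,0)=k$, and every other nonzero component has $d>e\geq0$.

\begin{theorem}\label{thm2.2}
Let $H$ be a Hopf algebra which is connected graded as an algebra.
\begin{enumerate}
\item[(1)] The structure maps of $H$ make $C$ a commutative Hopf
algebra.
\item[(2)] $C$ is a polynomial ring on a set of bihomogeneous
generators.
\item[(3)] The spaces
$F_p=\bigoplus_{d\geq0}\bigl(H(d)\cap N^{d-p}\bigr)$ form an exhaustive
algebra filtration of $H$ with $F_{-1}=0$ and $F_0=k$. Moreover
$\gr_FH\cong C$, with $C(d,e)$ placed in degree $d-e$.
\item[(4)] If $\GKdim H=n<\infty$, then the number of generators in
{\rm(2)} is $n$.
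\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma \ref{lem1.2} gives
\[
\Delta(N^e)\subseteq\sum_{i+j=e}N^i\otimes N^j,\qquad
S(N^e)\subseteq N^e,\qquad \epsilon(N^1)=0 .
\]
So the Hopf structure passes to the commutative algebra $C$.

(2) The kernel $C^+$ of the counit of $C$ is $\bigoplus_{d>0}C(d,e)$.
Choose bihomogeneous elements $x_i\in C^+$ lifting a basis of
$C^+/(C^+)^2$. They generate $C$, by induction on $d$. Let
$\xi_i:C\to k$ be the linear map which vanishes on $k+(C^+)^2$ and has
$\xi_i(x_j)=\delta_{ij}$. Then
$\xi_i(ab)=\xi_i(a)\epsilon(b)+\epsilon(a)\xi_i(b)$, so
$D_i=(\Id\otimes\xi_i)\Delta$ is a derivation of $C$. Since
$\epsilon D_i=\xi_i$, we can write $D_i(x_j)=\delta_{ij}+p_{ij}(x)$ for
polynomials $p_{ij}$ without constant term.

The \emph{order} of a nonzero polynomial is the least total degree of a
monomial occurring in it. Suppose that $f(x)=0$ for some polynomial
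$f\neq0$, and take $f$ of least possible order $r$. Applying $\epsilon$
shows that $r\geq1$. In characteristic $0$ some partial derivative
$f_i$ of $f$ has order exactly $r-1$. Applying $D_i$ to $f(x)=0$ shows
that the polynomial $f_i+\sum_jp_{ij}f_j$ also vanishes at $x$. It has
order $r-1$, a contradiction.

(3) Clearly $F_{p-1}\subseteq F_p$, $F_pF_q\subseteq F_{p+q}$ and
$H(d)\subseteq F_d$. Lemma \ref{lem1.2}(3) gives $F_{-1}=0$ and
$F_0=k$. By definition
\[
F_p/F_{p-1}=\bigoplus_{d\geq p}C(d,d-p),
\]
and the multiplications of $\gr_FH$ and of $C$ are both induced by that
of $H$.

(4) Passing to an associated graded algebra does not increase
GK-dimension \cite[Lemma 6.5]{KL}. So $C$ has at most $n$ polynomial
generators. They have positive degree in $\gr_FH$, and Proposition
\ref{pro1.1}(1) shows that there are exactly $n$.
\end{proof}

\subsection{From modules to bimodules}\label{sec2.3}
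In this subsection $H$ may be any Hopf algebra. Put $R=H^e$ and
$\sigma=S^2$. Regard $R$ as a left and as a right $H$-module through the
algebra map
\[
\gamma:H\to R,\qquad \gamma(h)=h_1\otimes S(h_2).
\]

\begin{lemma}\label{lem2.3}
$R$ is free as a right and as a left $H$-module. There are bimodule
isomorphisms $R\otimes_Hk\cong H$, for the outer structure, and
$k\otimes_HR\cong H^\sigma$, for the inner structure.
\end{lemma}

\begin{proof}
Define linear maps $\phi,\psi:R\to H\otimes H$ by
\[
\phi(x\otimes y)=x_1\otimes x_2y,\qquad
\psi(x\otimes y)=x_1\otimes yS^2(x_2).
\]
The antipode axiom gives
$S(h_2)S^2(h_1)=S^2(h_2)S(h_1)=\epsilon(h)$. Hence $\phi$ and $\psi$ are
bijective, with inverses sending $x\otimes y$ to $x_1\otimes S(x_2)y$
and to $x_1\otimes yS(x_2)$ respectively. Moreover
\begin{align*}
\phi\bigl((x\otimes y)\gamma(h)\bigr)
&=x_1h_1\otimes x_2h_2S(h_3)y=x_1h\otimes x_2y,\\
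\psi\bigl(\gamma(h)(x\otimes y)\bigr)
&=h_1x_1\otimes yS(h_3)S^2(h_2)S^2(x_2)=hx_1\otimes yS^2(x_2).
\end{align*}
So $\phi$ and $\psi$ turn the two $H$-actions into right and left
multiplication on the first tensor factor, which proves freeness.

Applying $\epsilon$ to that factor identifies $R\otimes_Hk$ with $H$ by
$x\otimes y\mapsto xy$, and $k\otimes_HR$ with $H$ by
$x\otimes y\mapsto y\sigma(x)$. The first map sends $ax\otimes yb$ to
$a(xy)b$. The second sends $xb\otimes ay$ to
$a\bigl(y\sigma(x)\bigr)\sigma(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.1}}\label{sec2.4}

\begin{proof}
(1) By Theorem \ref{thm2.2} and Proposition \ref{pro1.1}, $H$ is a
noetherian, Auslander regular, Cohen-Macaulay domain with
$\gldim H\leq n$. The Cohen-Macaulay property gives $j(k)=n$, so
$\Ext^n_H(k,H)\neq0$ and $\gldim H=n$. Proposition \ref{pro1.1}(3) and
the Koszul resolution of $k$ over $C$ give
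\[
\dim_k\Ext^i_H(k,H)\leq\dim_k\Ext^i_C(k,C)=\delta_{in}.
\]
All this holds on both sides, so $H$ is Artin-Schelter regular.

(2) By (1), the left module $k$ has a resolution $P$ of length $n$ by
finitely generated graded free modules. The right module
$\Ext^n_H(k,H)$ is graded and one-dimensional, so it is the trivial
module $H/\fm$. By Lemma \ref{lem2.3}, $Q=R\otimes_HP$ is a resolution
of the bimodule $H$ by finitely generated free $R$-modules. We have
\[
\Hom_R(Q,R)\cong\Hom_H(P,R)\cong\Hom_H(P,H)\otimes_HR
\]
as complexes of right $R$-modules. Since $R$ is a free left $H$-module,
Lemma \ref{lem2.3} yields
\begin{equation}\label{E1}\tag{E2.4.1}
\Ext^i_R(H,R)\cong\Ext^i_H(k,H)\otimes_HR\cong
\begin{cases}H^\sigma& i=n,\\ 0& i\neq n.\end{cases}
\end{equation}

Let $H'$ be $H$ with both product and coproduct reversed. It is a Hopf
algebra with the same antipode $S$, and it satisfies the hypotheses of
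the theorem. So \eqref{E1} holds for $H'$ as well. Exchanging left and
right turns $H'$-bimodules into $H$-bimodules. It turns $H'$ into $H$
and $(H')^\sigma$ into ${}^\sigma\!H$. After a flip of the tensor
factors, it turns the outer and inner structures on $H'\otimes H'$ into
the outer and inner structures on $H\otimes H$. Therefore
$\Ext^n_R(H,R)\cong{}^\sigma\!H$ too, and there is a bimodule
isomorphism $\theta:{}^\sigma\!H\to H^\sigma$.

Put $u=\theta(1)$. Right and left linearity give
\[
\theta(h)=u\sigma(h),\qquad\theta(\sigma(h))=hu\qquad(h\in H).
\]
As $\theta$ is onto, $u$ has a right inverse. Comparing top degrees in
the graded domain $H$ shows that $u\in k^\times$. The two formulas give
$u\sigma^2(h)=hu$, and hence $\sigma^2=\Id_H$.

The antipode of the commutative Hopf algebra $C$ is an involution
\cite[Corollary 1.5.12]{Mo}, so $(\sigma-\Id)N^e\subseteq N^{e+1}$ for
all $e\geq0$. Let $h\in H$ and $y=\sigma(h)-h$. Then $\sigma(y)=-y$,
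that is, $y=-\frac12(\sigma-\Id)y$. By induction $y$ lies in every
$N^e$, so $y=0$. Thus $S^2=\sigma=\Id_H$.

(3) Now that $\sigma=\Id_H$, the resolution $Q$ and \eqref{E1} show that
$H$ is Calabi-Yau of dimension $n$. They also show that $\Hom_R(Q,R)$,
read backwards from degree $n$, is a free resolution of the right
$R$-module $H$. For any bimodule $M$ we have
$\Hom_R(Q,M)\cong\Hom_R(Q,R)\otimes_RM$. Taking cohomology gives
\[
H^i(H,M)\cong\Tor^R_{n-i}(H,M)=H_{n-i}(H,M).\qedhere
\]
\end{proof}

\begin{remarks}
(1) Parts (1)--(3) of Theorem \ref{thm2.2} make no growth assumption.
They show that $H$ is a domain even when $\GKdim H$ is infinite, which
is \cite[Theorem 2.2(1)]{BGZ}.

(2) If $H$ is locally finite, it has the same Hilbert series as the
polynomial ring $C$ graded by $d$. This gives the product formula
$\prod_d(1-t^d)^{-n_d}$ of \cite[Theorem 0.3(1)]{BGZ}, where $n_d$
counts the generators of $C$ of degree $d$.
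\end{remarks}

\section{The five-dimensional example}

\subsection{The Hopf algebra $L$}
Let $K$ be the enveloping algebra of the Heisenberg Lie algebra, with
basis $a,b,c$, where $c=[a,b]$ is central. Give $K$ its usual coproduct.
Following \cite[$\S$5.3]{BGZ}, form the Ore extension
\[
L=K[z]\bigl[w;\,-\tfrac13c^3\,\partial/\partial z\bigr].
\]
Thus $z$ and $w$ centralise $K$, and $[z,w]=\frac13c^3$. Assign degrees
$1,1,2,3,3$ to $a,b,c,z,w$. The ordered monomials in these elements are
a basis, so $L$ is an affine connected graded algebra with
$\GKdim L=5$. Write $\fm=\bigoplus_{d\geq1}L(d)$, and let
$\epsilon:L\to k$ be the algebra map with kernel $\fm$. For
$x\in\{a,b\}$ put $r_x=x\otimes c-c\otimes x$.

\begin{lemma}\label{lem3.1}
The coproduct of $K$ extends to $L$ by
\[
\Delta(z)=z\otimes1+1\otimes z+r_a,\qquad
\Delta(w)=w\otimes1+1\otimes w+r_b .
\]
This makes $L$ a graded Hopf algebra which is connected as a coalgebra.
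\end{lemma}

\begin{proof}
For $y\in\{a,b,c\}$ we have $[y,x]\in kc$, so
\[
[\Delta(y),r_x]=[y,x]\otimes c-c\otimes[y,x]=0 .
\]
The elements $z\otimes1+1\otimes z$ and $w\otimes1+1\otimes w$
centralise $K\otimes K$. Hence $\Delta(z)$ and $\Delta(w)$ centralise
$\Delta(K)$. Since $[r_a,r_b]=c\otimes c^2+c^2\otimes c$, we also get
\[
[\Delta(z),\Delta(w)]
=\tfrac13(c^3\otimes1+1\otimes c^3)+c\otimes c^2+c^2\otimes c
=\tfrac13\Delta(c)^3 .
\]
So $\Delta$ is a graded algebra map. Coassociativity and the counit
axiom hold on $z$ and $w$, because $r_a$ and $r_b$ are sums of tensor
products of two primitive elements. Finally, a graded bialgebra with
degree zero part $k$ is connected as a coalgebra and has a graded
antipode \cite[Lemmas 5.3.4 and 5.2.10]{Mo}.
\end{proof}

\subsection{$L$ is not an enveloping algebra}
The next proposition completes the proof of Theorem \ref{thm0.3}.

\begin{proposition}
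There is no Lie algebra $\fn$ with $L\cong U(\fn)$ as algebras.
\end{proposition}

\begin{proof}
Suppose that $L=U(\fn)$, so that $\dim\fn=\GKdim L=5$. The map
$v\mapsto v-\epsilon(v)$ on $\fn$ extends to an automorphism of
$U(\fn)$, so we may assume that $\fn\subseteq\fm$. Then
$\fn/[\fn,\fn]\cong\fm/\fm^2$. This space has dimension $4$, because
$L/cL=k[a,b,z,w]$ and $c\in\fm^2$. Hence $[\fn,\fn]=kx$ for some
$x\neq0$.

The ideal generated by $x$ contains all commutators of $L$, and in
particular contains $c$. Since $c\notin c\fm$, it follows that
$kx\cap c\fm=0$.

The relations give $[L,L]\subseteq cL$, $[z,L]\subseteq c^3L$ and
$[L,w]\subseteq c^3L$. By the Leibniz rule,
\[
[\fm^2,L]\subseteq c\fm\qquad\text{and}\qquad
[\fm^2,w]\subseteq c^3\fm .
\]
Choose $u\in\fn$ with $u-z\in\fm^2$. Then
$[u,\fn]\subseteq kx\cap c\fm=0$, so $u$ is central in $L$. But
$[u,w]\in\frac13c^3+c^3\fm$, and this set does not contain $0$, by
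degree. This is a contradiction.
\end{proof}

\end{document}
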